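\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Backward uniqueness and its failure for degenerate Kolmogorov equations}
\author{Claude}
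\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniformly parabolic equation with smooth coefficients never maps two different data to the same state. We show that H\"ormander's condition does not preserve this property. Every degenerate Kolmogorov operator with smooth coefficients has an arbitrarily small smooth perturbation of its drift for which a non-zero solution vanishes in finite time. Thus two different laws of a Langevin-type diffusion can merge exactly. We also construct a time-homogeneous hypoelliptic diffusion on a torus that reaches equilibrium in finite time from a non-stationary law, and whose generalized eigenfunctions are incomplete. In the opposite direction, for Newtonian forces that are analytic in time and only measurable in position, we prove that solutions are analytic in time, so that backward uniqueness holds. The same is true for the Vlasov--Poisson--Fokker--Planck system.
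\end{abstract}

\section{Introduction}

We ask whether a solution of a degenerate Kolmogorov equation is determined by its final state. For $d\le N$ and $T>0$, the operator under study is $\Lc=\A-Y$, where
\begin{equation}\label{L}
\begin{split}
\A&=\frac12\sum_{i,j=1}^d a_{ij}(t,x)\p_{x_ix_j}+\sum_{i=1}^d a_i(t,x)\p_{x_i}+a(t,x),\qquad (t,x)\in[0,T]\times\R^N,\\
Y&=\p_t+\langle Bx,\nabla\rangle ,
\end{split}
\end{equation}
and $B$ is a constant $N\times N$ matrix. Up to the direction of time, these are the operators for which Lucertini, Pagliarani and Pascucci \cite{LPP} construct a fundamental solution and determine its regularity. Our question is whether integration against that fundamental solution is injective.

The model case has $N=2d$, $x=(v,y)$ and $Y=\p_t+v\cdot\nabla_y$. It contains the Fokker--Planck equation of the Langevin system
\begin{equation}\label{langevin}
dV_t=\beta(t,V_t,Q_t)\,dt+dW_t,\qquad dQ_t=V_t\,dt,
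\end{equation}
for a particle with velocity $V$ and position $Q$. Here the question is whether two different ensembles of particles, subject to the same force $\beta$, can become statistically identical in finite time.

\subsection{Main assumptions}

We identify $\R^d$ with $\R^d\times\{0\}\subseteq\R^N$, and write $\nabla_d$ for the gradient in the first $d$ variables. We denote by $C^\infty_B$ the space of smooth functions that are bounded together with all their iterated derivatives along $\p_{x_1},\dots,\p_{x_N}$ and $Y$. The suprema of these derivatives define its topology.

\begin{assumption}[\bf Smoothness and coercivity on $\R^d$]\label{ass1}
The coefficients of $\A$ are real and belong to $C^\infty_B$. The matrix $A=(a_{ij})$ is symmetric, and $\mu^{-1}I_d\le A\le\mu I_d$ for some $\mu\ge1$.
\end{assumption}

\begin{assumption}[\bf Transmission of the noise]\label{ass2}
The subspace $\R^d$ is not invariant under $B$.
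\end{assumption}

Assumption \ref{ass2} holds whenever $d<N$ and $\p_{x_1},\dots,\p_{x_d},Y$ satisfy H\"ormander's condition. In particular it holds for \eqref{langevin}. Both assumptions are in force in Sections \ref{sec2} and \ref{sec31} and in Appendix \ref{appA}.

\subsection{Main results}

\begin{definition}[\bf Backward uniqueness]
The operator $\Lc$ has the \emph{backward uniqueness property} if, for every $t_0\in[0,T[$, any solution $u\in C^\infty_B$ of $\Lc u=0$ on $[t_0,T]\times\R^N$ with $u(T,\cdot)=0$ vanishes identically.
\end{definition}

For $d=N$ this property is classical. By the results of Lions and Malgrange \cite{LM} and of Bardos and Tartar \cite{BT}, it holds for Lipschitz leading coefficients and arbitrary bounded lower order coefficients. The counterexample of Miller \cite{Mi}, modelled on that of Pli\'s \cite{Pl}, relies on leading coefficients that are not Lipschitz in time.

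For $d<N$, the main parabolic regularity theorems now have counterparts. We mention the parametrix theory in \cite{LPP}, the De Giorgi--Nash--Moser theory in \cite{GIMV}, and the recent kinetic Krylov--Safonov theory in \cite{HZ,LMMNSZ}. Much less is known about backward uniqueness. The closest work that we know is by Wang and Zhang \cite{WZ}. They use a Carleman inequality localized in frequency, for a class of operators whose leading coefficients do not depend on the degenerate variables. Our first result shows that the Lions--Malgrange theorem has no counterpart: the operators without backward uniqueness are dense.

\begin{theorem}[\bf Failure of backward uniqueness]\label{main}
Let Assumptions \ref{ass1} and \ref{ass2} hold. Every neighborhood of zero in $C^\infty_B$ contains an $\R^d$-valued function $b$ such that $\Lc+b\cdot\nabla_d$ does not have the backward uniqueness property.
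\end{theorem}

\begin{remark}
Assumption \ref{ass2} is also necessary. If it fails, then in the coordinates $z=e^{-tB}x$ the equation is uniformly parabolic on each translate of $\R^d$. Multiplication by $(1+|z|^2)^{-N}$ makes a bounded solution square integrable and only adds bounded lower order terms, so \cite{LM,BT} apply.
\end{remark}

The phenomenon also occurs for probability densities. Consider
\begin{equation}\label{sde}
dX_t=\big(BX_t+\beta(t,X_t)\big)dt+A^{1/2}(t,X_t)\,dW_t,
\end{equation}
where $\beta$ and the Brownian motion $W$ take values in $\R^d$.

\begin{theorem}[\bf Merging of laws]\label{merge}
Let $A$ and $B$ be as in Assumptions \ref{ass1} and \ref{ass2}. For a dense set of drifts $\beta\in C^\infty_B$, there exist $t_0\in[0,T[$ and two solutions of \eqref{sde} on $[t_0,T]$, with smooth positive densities, whose laws differ at time $t_0$ and coincide at time $T$.
\end{theorem}

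Among general hypoelliptic diffusions, neither time dependence nor an unbounded state space is needed. Let $\T=\R/2\pi\mathbb Z$. Recall that $X_0,X_1,X_2$ satisfy the \emph{parabolic H\"ormander condition} if $X_1$, $X_2$ and all iterated brackets of $X_0,X_1,X_2$ span every tangent space.

\begin{theorem}[\bf Equilibrium in finite time]\label{auto}
There are smooth vector fields $X_0,X_1,X_2$ on $\T^4$, satisfying the parabolic H\"ormander condition, such that the diffusion generated by $\mathcal G=\frac12(X_1^2+X_2^2)+X_0$ has a smooth positive invariant probability density $\pi$, and:
\begin{itemize}
\item[i)] there is a smooth probability density $f_0\ne\pi$ such that the diffusion started from $f_0$ has density $\pi$ at every time $t\ge2$;
\item[ii)] the closed span of the generalized eigenfunctions of $\mathcal G$ has infinite codimension in $L^2(\pi)$.
\end{itemize}
\end{theorem}

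The proof of Theorem \ref{main} passes the solution through infinitely many waves of increasing frequency. This scheme goes back to Pli\'s and Cohen (see \cite{Pl,Mi} and \cite[Section 13.6]{Ho2}). Here it is driven by the transport term, which unwinds a rapidly oscillating wave at a prescribed time, as in the Orr mechanism for shear flows \cite{Orr}. A related phenomenon is the failure of spatial unique continuation for sums of squares with a smooth potential, found by Bahouri \cite{Ba}.

The perturbation in Theorem \ref{main} oscillates in the velocity. We next show that the situation is different for the forces of classical mechanics. Let $x=(v,y)\in\R^{2d}$, $Y=\p_t+v\cdot\nabla_y$, and consider
\begin{equation}\label{newton}
Yu=\tfrac12\dv_v\big(A(t,y)\nabla_vu\big)+\big(F(t,y)+G(t,y)v\big)\cdot\nabla_vu+a(t,y)u .
\end{equation}
Let $L^2_\gamma$ be the space with norm $\|e^{-\gamma|x|^2}u\|_{L^2(\R^{2d})}$.

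\begin{theorem}[\bf Analyticity in time]\label{analytic}
Suppose that $A$, $G$, $a$ and $F/(1+|y|)$ are measurable in $y$, holomorphic in $t$ on a fixed complex neighborhood of $[0,T]$, and bounded there uniformly in $y$. Suppose also that $A$ is real symmetric and $A\ge\mu^{-1}I_d$ for $t\in[0,T]$. Let $u$ be a distributional solution of \eqref{newton} with $u,\nabla_vu\in L^2(]0,T[;L^2_\gamma)$ for some $\gamma\ge0$.

Then $t\mapsto u(t,\cdot)\in L^2_{\gamma+2}$ is continuous on $[0,T]$ and real analytic on $]0,T[$. If $u(T,\cdot)=0$, then $u\equiv0$.
\end{theorem}

This covers Kramers' equation with any time-independent measurable force of at most linear growth. The weight cannot be dropped, since these equations do not in general generate analytic semigroups in $L^2$. The proof combines Angenent's parameter trick \cite{An} with a complex dilation of the velocity, in the spirit of \cite{BC}. The position stays real, which is why no regularity in $y$ is required.

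The method also applies to the nonlinear equation
\begin{equation}\label{vfp}
Yf+E[f]\cdot\nabla_vf=\tfrac12\Delta_vf+\nu\dv_v(vf),\qquad E[f]=K*\int_{\R^d}f\,dv,
\end{equation}
where $y\in\T^d$, $\nu\ge0$ and $K\in L^1(\T^d;\R^d)$. The Coulomb kernel, with either sign, gives the Vlasov--Poisson--Fokker--Planck system.

\begin{theorem}[\bf Self-consistent forces]\label{nonlinear}
Let $H=H^m(\T^d;L^2(\R^d))$, with $m>d/2$ an integer. Let $f$ solve \eqref{vfp}, and suppose that $e^{\gamma|v|^2}f\in C([0,T[;H)$ and $e^{\gamma|v|^2}\nabla_vf\in L^2_{\rm loc}([0,T[;H)$ for some $\gamma>0$. Then $t\mapsto f(t,\cdot)\in H$ is real analytic on $]0,T[$. Two such solutions that agree at one time agree at all times.
\end{theorem}

\begin{remark}
Two intermediate cases for \eqref{langevin} are not settled here: forces that do not depend on the velocity but are merely smooth in time, and smooth velocity-dependent forces that do not depend on time.
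\end{remark}

Section \ref{sec2} contains the proof of Theorem \ref{main}. Theorems \ref{merge} and \ref{auto} are deduced in Section \ref{sec3}, and Theorems \ref{analytic} and \ref{nonlinear} are proved in Section \ref{sec4}. The wave estimates and the energy estimates are postponed to the two appendices.

\section{Construction of a vanishing solution}\label{sec2}

We begin with the idea. For $d=1$, the equation $\p_tu+v\p_yu=\frac12\p_{vv}u$ has the solutions
\[
e^{-k^2(t-s)^3/6}\cos\big(k(y-(t-s)v)\big).
\]
The damping rate $k^2(t-s)^2/2$ vanishes at $t=s$, however large $k$ is. Hence a wave of higher frequency, introduced with a tiny amplitude shortly before its own time $s$, overtakes an older wave that is being strongly damped. Soon afterwards the older wave is tiny in comparison and can be removed. Two things are needed to repeat this infinitely often in finite time:
\begin{itemize}
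\item waves of this kind for variable coefficients;
\item a way to write the error due to introducing or removing a wave as $-b\cdot\nabla_du$, with $b$ real, smooth and small, although $\nabla_du$ has zeros.
\end{itemize}

We use the coordinates $z=e^{-tB}x$. Let $\Pi$ be the orthogonal projection onto $\R^d$. Then
\[
Y=\p_t,\qquad \nabla_d=\Pi e^{-tB^*}\nabla_z,
\]
and $C_B^\infty$ becomes the space $C_b^\infty$ of smooth functions of $(t,z)$ with bounded derivatives of all orders. We write $\|\cdot\|_l$ for the $C^l_b$ norm in $z$.

\begin{notation}
Let $(f_n)$ be a sequence of smooth functions, each defined on its own time strip. We call it \emph{moderate} if every derivative in $(t,z)$, including the one of order zero, is uniformly $O(e^{Cn})$ for some $C$ depending on the derivative. We call it \emph{negligible} if every such derivative is uniformly $O(e^{-Cn})$ for all $C$.
\end{notation}

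Both classes are stable under sums, products and differentiation. The product of a moderate and a negligible sequence is negligible. The reciprocal of a moderate sequence that is bounded away from zero is moderate.

\subsection{The waves and their amplitudes}

By Assumption \ref{ass2}, $B^*$ does not preserve $\ker\Pi$. We can therefore fix $\eta\in\ker\Pi$ such that $\ee:=-\Pi B^*\eta$ is a unit vector. We write $\p_\ee=\ee\cdot\nabla_d$. Given integers $1\le\kappa_n\le n$, set
\[
\tau_n=4^{-n},\qquad s_n=T-\tau_n,\qquad t_n=T-2\tau_n,\qquad k_n=8^n\kappa_n,
\]
so that $k_n\tau_n=2^n\kappa_n$ and $k_n^2\tau_n^3=\kappa_n^2$. The $n$-th wave is defined for $t\in[t_n,T]$. Its phase is $\phi_n(z)=k_n\langle\eta,e^{s_nB}z\rangle$, and
\begin{equation}\label{xi}
\xi_n(t):=\nabla_d\phi_n=k_n\Pi e^{-(t-s_n)B^*}\eta=k_n(t-s_n)\big(\ee+O(\tau_n)\big).
\end{equation}
Fix $n_1$ so large that $t_{n_1}\ge0$ and the term $O(\tau_n)$ has norm at most $1/4$ for $n\ge n_1$. The amplitude of the $n$-th wave is $e^{-S_n(t,z)}$, where
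\begin{equation}\label{S}
\p_tS_n=\tfrac12A\xi_n\cdot\xi_n,\qquad S_{n_1}(s_{n_1},\cdot)=0,\qquad S_{n+1}(s_{n+1},\cdot)=S_n(s_{n+1},\cdot).
\end{equation}
Summing the increments, we get
\begin{equation}\label{Sbound}
\sup_{t\in[t_n,T]}\|S_n(t)\|_l\le C_l\sum_{j\le n}\kappa_j^2\le C_ln^3,
\end{equation}
with $C_l$ independent of the choice of the $\kappa_j$. By \eqref{S} and \eqref{Sbound}, the sequence $(S_n)$ is moderate. The next statement is proved in Appendix \ref{appA}.

\begin{proposition}\label{waves}
The integers $\kappa_n$ can be chosen so that
\begin{equation}\label{kappa}
\kappa_n^2/n\to\infty,\qquad \kappa_{n+1}/\kappa_n\to1,
\end{equation}
and so that $\Lc U_n=0$ on $[t_n,T]\times\R^N$ for functions of the form
\[
U_n=e^{-S_n}\re\big(e^{i\phi_n}W_n\big),\qquad W_n\in C^\infty_b,\qquad W_n(t_n,\cdot)=1,
\]
where $(W_n)$ is moderate and $\sup_t\|W_n(t)-1\|_2\to0$.
\end{proposition}

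From now on $n$ is large, so that $k_{n+1}\le16k_n$. Let $\delta_n=\tau_n/(128\mu)$. The passage from $U_n$ to $U_{n+1}$ takes place in the interval $I_n=[s_{n+1}-\delta_n,s_{n+1}+\delta_n]$. These intervals are pairwise disjoint, and $I_n\subset[t_{n+1},T]$. The first and last quarters of $I_n$ are
\[
J_n^-=[s_{n+1}-\delta_n,s_{n+1}-\delta_n/2],\qquad J_n^+=[s_{n+1}+\delta_n/2,s_{n+1}+\delta_n].
\]

\begin{lemma}\label{amplitudes}
There is $c>0$ such that, for all large $n$,
\begin{align}
S_{n+1}-S_n&\ge c\kappa_n^2\quad\text{and}\quad\xi_n\cdot\ee\ge c2^n&&\text{on }J_n^-,\label{minus}\\
S_n-S_{n+1}&\ge c\kappa_n^2\quad\text{and}\quad\xi_{n+1}\cdot\ee\ge c2^n&&\text{on }J_n^+,\label{plus}\\
\min(S_n,S_{n+1})&\ge c\kappa_n^2&&\text{on }[s_{n+1}-\delta_n,T].\label{decay}
\end{align}
\end{lemma}

\begin{proof}
Since $s_{n+1}-s_n=\frac34\tau_n$, formula \eqref{xi} gives, on $I_n$,
\[
\xi_n\cdot\ee\ge\frac{k_n\tau_n}{2},\qquad |\xi_{n+1}|\le2k_{n+1}\delta_n\le\frac{k_n\tau_n}{4\mu}.
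\]
Consequently
\[
\p_t(S_n-S_{n+1})\ge\tfrac12\big(\mu^{-1}|\xi_n|^2-\mu|\xi_{n+1}|^2\big)\ge\frac{(k_n\tau_n)^2}{16\mu}\qquad\text{on }I_n .
\]
The difference $S_n-S_{n+1}$ vanishes at $s_{n+1}$, so the first inequalities in \eqref{minus} and \eqref{plus} follow. On $J_n^+$ we also have $\xi_{n+1}\cdot\ee\ge k_{n+1}\delta_n/4$, which completes \eqref{plus}.

Each $S_n$ is non-decreasing in $t$, and $S_n(s_n,\cdot)\ge0$ by induction. Integrating \eqref{S} from $s_n$ gives $S_n\ge c\kappa_n^2$ at time $s_{n+1}-\delta_n$. At that time $S_{n+1}\ge S_n$ by \eqref{minus}. Monotonicity now yields \eqref{decay}.
\end{proof}

\subsection{Absorption of the errors and proof of Theorem \ref{main}}

Fix a large $n_0$. For $n>n_0$, let $\chi_n(t)$ be a smooth cutoff that rises from $0$ to $1$ in the interior of $J_{n-1}^-$, returns to $0$ in the interior of $J_n^+$, and is locally constant elsewhere. We obtain these functions by rescaling a fixed profile, so they form a moderate sequence. The cutoff $\chi_{n_0}$ is defined in the same way, except that it equals $1$ at all times before $J_{n_0}^+$. Set
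\[
U=\sum_{n\ge n_0}\chi_nU_n\qquad\text{on }[t_{n_0},T[\,\times\R^N .
\]
At most two terms are non-zero at any time. The error $\Lc U=-\sum\chi_n'U_n$ is supported in the interiors of the intervals $J_n^\pm$.

\begin{lemma}\label{absorb}
For all large $n$ there are real functions $r_n^\pm,b_n^\pm\in C_b^\infty(J_n^\pm\times\R^N)$, vanishing near the endpoints of $J_n^\pm$, such that
\[
(\Lc+b_n^\pm\p_\ee)(U+r_n^\pm)=0\qquad\text{on }J_n^\pm\times\R^N.
\]
The sequences $(r_n^\pm)$ and $(b_n^\pm)$ are negligible and do not depend on $n_0$.
\end{lemma}

\begin{proof}
Let $\phi,\xi,S,W$ be the data of the dominant wave, which has index $n$ on $J_n^-$ and index $n+1$ on $J_n^+$. By \eqref{kappa}, \eqref{minus} and \eqref{plus}, the ratio of the other amplitude to $e^{-S}$ is negligible. Hence
\[
e^SU=\re(e^{i\phi}W)+\text{negligible},\qquad g:=e^S\Lc U\ \text{ is negligible}.
\]
Define the moderate sequences
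\[
p=-\frac{e^S\p_\ee U}{\xi\cdot\ee},\qquad D=p^2+\frac{A\nabla_dp\cdot\nabla_dp}{A\xi\cdot\xi}.
\]
Differentiating $U$, we find
\[
p=\im(e^{i\phi}W)+\re\Big(e^{i\phi}\,\frac{W\p_\ee S-\p_\ee W}{\xi\cdot\ee}\Big)+\text{negligible}.
\]
By \eqref{Sbound} and Lemma \ref{amplitudes}, the fraction is $O(n^32^{-n})$ in the norm $\|\cdot\|_1$. Therefore, uniformly,
\[
p=\sin\phi+o(1),\qquad\nabla_dp=\xi\cos\phi+o(|\xi|),\qquad D=1+o(1).
\]

The correction is quadratic in $p$. We set
\[
r=hp^2,\qquad h=-\frac{e^{-S}g}{D\,A\xi\cdot\xi}.
\]
Since $S$ is moderate, the product of $e^S$ with any derivative of $h$ is negligible. Let $\Lc_0=\Lc-a$. The product rule gives
\[
\Lc(hp^2)=p^2\Lc h+2hp\,\Lc_0p+2p\,A\nabla_dh\cdot\nabla_dp+h\,A\nabla_dp\cdot\nabla_dp .
\]
By the choice of $h$, the last term and $\Lc U=e^{-S}g$ add up to $e^{-S}gp^2/D$. It follows that
\[
\Lc(U+r)=e^{-S}p\,R_1,\qquad \p_\ee(U+r)=-e^{-S}p\,(\xi\cdot\ee-R_2),
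\]
where
\[
R_1=\frac{gp}{D}+e^S\big(p\,\Lc h+2h\,\Lc_0p+2A\nabla_dh\cdot\nabla_dp\big),\qquad
R_2=e^S\big(p\,\p_\ee h+2h\,\p_\ee p\big)
\]
are negligible. Both identities contain the factor $p$, so we may take
\[
r_n^\pm=r,\qquad b_n^\pm=\frac{R_1}{\xi\cdot\ee-R_2}.
\]
The denominator is at least $1$ for large $n$, so $(b_n^\pm)$ is negligible. So is $(r_n^\pm)$, because $S\ge0$ by \eqref{decay}. Both functions vanish near the endpoints of $J_n^\pm$, since $g$ does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge n_0$, put $u=U+r_n^\pm$ and $b=b_n^\pm\ee$ on $J_n^\pm$. At all other times put $u=U$ and $b=0$. Then $\Lc u+b\cdot\nabla_du=0$ on $[t_{n_0},T[\,\times\R^N$, and
\[
u(t_{n_0},\cdot)=e^{-S_{n_0}}\cos\phi_{n_0}\not\equiv0 .
\]
Between the left endpoints of $I_n$ and $I_{n+1}$, only the waves $U_n$ and $U_{n+1}$ are present. By \eqref{kappa} and \eqref{decay}, the restrictions of $u$ to these intervals form a negligible sequence. Thus $u$, $b$ and all their derivatives tend to zero uniformly as $t\uparrow T$. Extended by zero at $T$, both belong to $C_b^\infty$. Finally, $b\to0$ in $C_b^\infty$ as $n_0\to\infty$, by Lemma \ref{absorb}.
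\end{proof}

\section{Diffusion processes}\label{sec3}

\subsection{Merging of laws}\label{sec31}

The ratio of two solutions of a Fokker--Planck equation satisfies an equation of the form \eqref{L}. We apply Theorem \ref{main} to that equation, and then recover the drift by the usual time reversal formula.

\begin{proof}[Proof of Theorem \ref{merge}]
Fix $\beta_0\in C_B^\infty$. For a drift $\beta$, let
\[
\F_\beta f=\tfrac12\sum_{i,j=1}^d\p_{x_ix_j}(a_{ij}f)-\dv\big((Bx+\beta)f\big)-\p_tf .
\]
Let $\rho$ solve $\F_{\beta_0}\rho=0$, with initial probability density proportional to $(1+|x|^2)^{-N}$. By Lemma \ref{FK}, the function $(1+|z|^2)^N\rho$ belongs to $C_b^\infty$ and is bounded below by a positive constant. In particular $\nabla_d\log\rho\in C_B^\infty$. We have $\F_{\beta_0}(\rho u)=\rho\,\Lc u$, where
\[
\Lc=\tfrac12\tr(A\nabla_d^2)+\big(\rho^{-1}\dv_d(\rho A)-\beta_0\big)\cdot\nabla_d-Y
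\]
satisfies Assumption \ref{ass1}. Take $b$, $t_0$ and $u$ from Theorem \ref{main} for this operator, with $u(t_0,\cdot)\not\equiv0$ and $|u|\le1/2$.

Let $q=\rho^{-1}\dv_d(\rho b)$, and let $m$ solve the terminal value problem
\begin{equation}\label{m}
Ym+\tfrac12\tr(A\nabla_d^2m)+(\beta_0-b)\cdot\nabla_dm-qm=0,\qquad m(T,\cdot)=1 .
\end{equation}
By Lemma \ref{FK}, $m\to1$ in $C_B^\infty$ as $b\to0$. Hence
\[
\beta=\beta_0+A\nabla_d\log m-b
\]
is as close to $\beta_0$ as we wish. Now
\[
\F_\beta(\rho m)=\rho\,\Lc m-\dv_d(\rho A\nabla_dm)+\dv_d(\rho mb),
\]
which is $-\rho$ times the left-hand side of \eqref{m}, and therefore vanishes. Moreover
\[
\F_\beta(\rho mu)=u\,\F_\beta(\rho m)+\rho m\big(\Lc u+b\cdot\nabla_du\big)=0 .
\]
Thus $f^\pm=\rho m(1\pm u)$ are smooth positive solutions of $\F_\beta f=0$. They differ at time $t_0$, and both equal $\rho(T,\cdot)$ at time $T$.

These functions and their spatial derivatives are $O(|x|^{-2N})$ at infinity. So their masses are constant, and equal to $1$. Testing against smooth solutions of the backward Kolmogorov equation of \eqref{sde} shows that $f^\pm(t,\cdot)$ is the density of the solution started from $f^\pm(t_0,\cdot)$.
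\end{proof}

\subsection{A time-homogeneous example}

We turn time into a state variable that runs at a random, strictly positive speed. The randomness gives H\"ormander's condition, and the positivity preserves extinction in finite time.

\begin{proof}[Proof of Theorem \ref{auto}]
\emph{Step 1.} We carry out Section \ref{sec2} for $\Lc=\frac12\p_{vv}-v\p_y-\p_t$, with $T=1$ and $\eta=(0,-1)$. Here $z=(v,y-tv)$, each $S_n$ depends only on $t$, and $W_n\equiv1$. The phases $\phi_n=-k_n(z_2+s_nz_1)$ have integer coefficients, so $u$ and $b$ are functions of $z\in\T^2$.

We extend $u$ to all earlier times by its first wave, which is explicit, and by zero after time $1$. We extend $b$ by zero. Renaming time as $\theta$, we obtain smooth functions on $\R\times\T^2$ with
\begin{equation}\label{theta}
\p_\theta u=\tfrac12(\p_{z_1}-\theta\p_{z_2})^2u+b\,(\p_{z_1}-\theta\p_{z_2})u .
\end{equation}
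Here $b$ is supported in $\{0\le\theta\le1\}$, $u(\theta,\cdot)\not\equiv0$ for $\theta\le0$, and $u=0$ for $\theta\ge1$.

\emph{Step 2.} Choose $\sigma\in C^\infty(\T)$ such that $\sigma(\theta)=\theta$ on $[-2,2]$ and $\sigma'$, $\sigma''$ have no common zero. Regard $b$ as periodic in $\theta$. On $\T^4$, with coordinates $(\theta,z_1,z_2,w)$, set
\[
Z=\p_{z_1}-\sigma(\theta)\p_{z_2},\qquad g(w)=2+\sin w,\qquad
\mathcal H=\tfrac12\p_{ww}+g\big(\tfrac12Z^2+bZ-\p_\theta\big).
\]
For $\chi_0\in C_c^\infty(]-1,0[)$ and a real Brownian motion $W$, let
\[
\chi(t,\theta,w)=\mathbb E\Big[\chi_0\Big(\theta-\int_0^tg(w+W_s)\,ds\Big)\Big],\qquad\theta\in\R .
\]
Then $\p_t\chi=\frac12\p_{ww}\chi-g\p_\theta\chi$. Since $g\ge1$, we have $\chi=0$ for $\theta\le t-1$. So $\chi u$ is supported in $\{t-1\le\theta\le1\}$, and defines a smooth function on $[0,\infty[\,\times\T^4$. By \eqref{theta}, it solves $\p_t(\chi u)=\mathcal H(\chi u)$. Therefore
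\begin{equation}\label{kernel}
e^{t\mathcal H}\varphi=0\quad\text{for }t\ge2,\qquad\text{where }\varphi=\chi_0u .
\end{equation}
These functions $\varphi$ form an infinite dimensional space.

\emph{Step 3.} Let $X_1=\p_w$ and $X_2=\sqrt g\,Z$. The parabolic H\"ormander condition holds for every drift of the form
\begin{equation}\label{drift}
X_0=g\p_\theta+c_1X_1+c_2X_2,\qquad c_1,c_2\in C^\infty(\T^4).
\end{equation}
Indeed, the $C^\infty$-module generated by $X_1$, $X_2$ and the brackets is a Lie algebra that contains $\p_w$, $Z$, $g'\p_\theta$ and $g''\p_\theta$. As $(g')^2+(g'')^2=1$, it contains $\p_\theta$. It then contains $\sigma'\p_{z_2}$ and $\sigma''\p_{z_2}$, hence $\p_{z_2}$ and $\p_{z_1}$.

Up to a term of order zero, the adjoint $\mathcal H^*$ equals $\frac12(X_1^2+X_2^2)$ plus a drift of the form \eqref{drift}. By compactness, $\mathcal H$ has an invariant probability measure. It has a smooth density $\pi$ by H\"ormander's theorem \cite{Ho}. By Bony's maximum principle \cite{Bo}, the zero set of $\pi$ is invariant under the flows of $\pm X_1$ and $\pm X_2$, and under the forward flow of that drift. By the Trotter formula it is then invariant under the forward flow of $g\p_\theta$. These flows connect any two points of $\T^4$, so $\pi>0$.

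\emph{Step 4.} Define $\mathcal Gf=\pi^{-1}\mathcal H^*(\pi f)$. This is the adjoint of $\mathcal H$ in $L^2(\pi)$. It has the form required in the statement, with a drift as in \eqref{drift}, and $\pi$ is invariant for it.

Under the diffusion generated by $\mathcal G$, a density $\pi f$ evolves into $\pi e^{t\mathcal H}f$. Take $\varphi\ne0$ as in \eqref{kernel}. Then $\int\varphi\pi=0$, and $f_0=\pi(1+\varepsilon\varphi)$ satisfies i) for small $\varepsilon>0$.

A generalized eigenfunction $\psi$ of $\mathcal G$ lies in a finite dimensional invariant subspace. On that subspace $e^{2\mathcal G}$ is invertible, so $\psi=e^{2\mathcal G}\tilde\psi$ for some $\tilde\psi$. Hence
\[
\langle\psi,\varphi\rangle_{L^2(\pi)}=\langle\tilde\psi,e^{2\mathcal H}\varphi\rangle_{L^2(\pi)}=0
\]
for every $\varphi$ in \eqref{kernel}. This proves ii).
\end{proof}

\section{Regularity in time for Newtonian forces}\label{sec4}

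Changing the clock of a moving particle rescales its velocity and leaves its position unchanged. We use a family of clocks that depends on a parameter $\lambda$, and then let $\lambda$ be complex.

Fix $t_*\in\,]0,T[$ and a small $h>0$. With $\psi(r)=3r^2-2r^3$, set
\[
\tau(s)=t_*-h+s+\lambda h^2\psi(s/h),\qquad\omega(s)=\tau'(s),\qquad s\in[0,h],\quad|\lambda|<1 .
\]
Then
\begin{equation}\label{omega}
|\omega-1|\le2h,\qquad|\omega'|\le6,\qquad\omega(0)=\omega(h)=1 .
\end{equation}
For real $\lambda$, define $u_\lambda(s,v,y)=u(\tau(s),v/\omega(s),y)$. The chain rule gives
\begin{equation}\label{chain}
Yu_\lambda=\omega\,(Yu)_\lambda-\frac{\omega'}{\omega}\,v\cdot\nabla_vu_\lambda,\qquad(\nabla_vu)_\lambda=\omega\nabla_vu_\lambda,
\end{equation}
where $Y=\p_s+v\cdot\nabla_y$ on the left. At the endpoints,
\begin{equation}\label{ends}
u_\lambda(0,\cdot)=u(t_*-h,\cdot),\qquad u_\lambda(h,\cdot)=u(t_*+\lambda h^2,\cdot).
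\end{equation}

\subsection{The linear equation}

\begin{proof}[Proof of Theorem \ref{analytic}]
We use the spaces $H$, $V$ and $\mathcal W$ of Appendix \ref{appB}, case (a). By the equation, $e^{-(\gamma+1)|x|^2}u$ belongs to $\mathcal W$ on $[0,T]$. This gives the continuity of $u$.

By \eqref{chain}, for real $\lambda$,
\begin{equation}\label{ulambda}
Yu_\lambda=\tfrac12\dv_v(A_\lambda\nabla_vu_\lambda)+F_\lambda\cdot\nabla_vu_\lambda+a_\lambda u_\lambda,
\end{equation}
where
\[
A_\lambda=\omega^3A(\tau,y),\qquad F_\lambda=\omega^2F(\tau,y)+\omega G(\tau,y)v-\frac{\omega'}{\omega}v,\qquad a_\lambda=\omega\,a(\tau,y).
\]
For small $h$, these coefficients are holomorphic in the disc $|\lambda|<1$. By \eqref{omega} and Cauchy's estimates,
\[
\re\big(A_\lambda\zeta\cdot\bar\zeta\big)\ge\frac{|\zeta|^2}{2\mu}\quad(\zeta\in\mathbb C^d),\qquad|A_\lambda|+|a_\lambda|\le C,\qquad|F_\lambda|\le C(1+|x|).
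\]
Here and below, the constants do not depend on $h$ or $\lambda$.

Let $\Gamma(s)=\gamma+1+s/h$. For $w=e^{-\Gamma|x|^2}u_\lambda$, equation \eqref{ulambda} becomes $Yw+\mathbf A_\lambda w=0$, with
\begin{align*}
\langle\mathbf A_\lambda w,\varphi\rangle=\int_{\R^{2d}}\Big[&\tfrac12A_\lambda(\nabla_vw+2\Gamma vw)\cdot(\nabla_v\bar\varphi-2\Gamma v\bar\varphi)-F_\lambda\cdot(\nabla_vw+2\Gamma vw)\bar\varphi\\
&+\big(h^{-1}|x|^2+2\Gamma v\cdot y-a_\lambda\big)w\bar\varphi\Big]dx .
\end{align*}
Since $\Gamma\le\gamma+2$, Young's inequality gives
\[
\re\langle\mathbf A_\lambda w,w\rangle\ge\frac1{8\mu}\|\nabla_vw\|_H^2+(h^{-1}-C)\big\||x|w\big\|_H^2-C\|w\|_H^2 .
\]
So Lemma \ref{energy} applies for small $h$. Let $w_\lambda$ be the solution with initial datum $e^{-(\gamma+1)|x|^2}u(t_*-h,\cdot)$. Then $\lambda\mapsto w_\lambda(h,\cdot)\in H$ is holomorphic.

For real $\lambda$ and small $h$ we have $\gamma/\omega^2\le\gamma+\frac12$, so $e^{-\Gamma|x|^2}u_\lambda\in\mathcal W$. By uniqueness, this function is $w_\lambda$. By \eqref{ends},
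\[
w_\lambda(h,\cdot)=e^{-(\gamma+2)|x|^2}u(t_*+\lambda h^2,\cdot),\qquad-1<\lambda<1 .
\]
This proves analyticity at $t_*$.

Finally, suppose that $u(T,\cdot)=0$. Its extension by zero solves \eqref{newton} on a slightly longer interval, where the hypotheses hold with $2\mu$ in place of $\mu$. The extension is analytic and vanishes on an open interval, so $u\equiv0$.
\end{proof}

\subsection{The nonlinear equation}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
We now use case (b) of Appendix \ref{appB}. Since $\int f_\lambda\,dv=\omega^d\int f(\tau,\cdot)\,dv$, formula \eqref{chain} gives
\[
Yf_\lambda+\omega^{2-d}E[f_\lambda]\cdot\nabla_vf_\lambda=\frac{\omega^3}2\Delta_vf_\lambda+\Big(\nu\omega-\frac{\omega'}\omega\Big)v\cdot\nabla_vf_\lambda+d\nu\omega f_\lambda .
\]
Put $w=e^{\Gamma|v|^2}f_\lambda$, this time with $\Gamma(s)=\frac\gamma2-\frac{\gamma s}{4h}$. Then
\begin{equation}\label{fixed}
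Yw+\mathbf A_\lambda w=\mathbf N_\lambda(w,w),\qquad
\mathbf N_\lambda(w,w')=-\omega^{2-d}E\big[e^{-\Gamma|v|^2}w\big]\cdot(\nabla_vw'-2\Gamma vw').
\end{equation}
The coefficients of $\mathbf A_\lambda$ do not depend on $y$, and its term of order zero contains $\frac{\gamma}{4h}|v|^2$. As in the previous proof, Lemma \ref{energy} applies for small $h$, with a constant independent of $h$ and $\lambda$.

We have $\Gamma\ge\gamma/4$ and $K\in L^1$, and $H^m(\T^d)$ acts boundedly on $H$ by multiplication. Therefore $\|\mathbf N_\lambda(w,w')\|_{V'}\le C\|w\|_H\|w'\|_H$. On any interval $I\subseteq[0,h]$ this gives
\begin{equation}\label{bilinear}
\|\mathbf N_\lambda(w,w')\|_{L^2(I;V')}\le C|I|^{1/2}\|w\|_{C(I;H)}\|w'\|_{C(I;H)} .
\end{equation}
The datum $e^{\gamma|v|^2/2}f(t_*-h,\cdot)$ stays bounded in $H$ as $h\to0$. So, for small $h$, the Picard iteration for \eqref{fixed} converges in $C([0,h];H)$, uniformly for $|\lambda|<1$. Its limit is holomorphic in $\lambda$. Applied on short subintervals, \eqref{bilinear} also gives uniqueness in $\mathcal W$. Thus the limit equals $e^{\Gamma|v|^2}f_\lambda$ for real $\lambda$, and \eqref{ends} gives analyticity at $t_*$.

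The same uniqueness argument, with $\lambda=0$, shows that two solutions that agree at one time agree at all later times. By analyticity and continuity, they agree on $[0,T[$.
\end{proof}

\appendix

\section{Wave estimates}\label{appA}

We work in the coordinates $z$. The following fact is standard. It is obtained by differentiating the Feynman--Kac formula with respect to the starting point (see \cite[Chapter 2]{Kr}); note that $A^{1/2}\in C_b^\infty$.

\begin{lemma}\label{FK}
Let $\mathcal M$ be an operator of the form \eqref{L} that satisfies Assumption \ref{ass1}. Let $t'\in[0,T[$ and $R_0,\Phi\in C_b^\infty$. The problem $\mathcal MR=\Phi$, $R(t',\cdot)=R_0$, has a unique solution $R\in C_b^\infty([t',T]\times\R^N)$, and
\[
\sup_t\|R(t)\|_l\le C_l\Big(\|R_0\|_l+\int_{t'}^T\|\Phi(t)\|_l\,dt\Big).
\]
The constant $C_l$ depends on the lower order coefficients only through an upper bound for the integrals of their norms $\|\cdot\|_l$ over $[t',T]$. If $\Phi=0$ and $\inf R_0>0$, then $\inf R>0$. The same statements hold with time reversed.
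\end{lemma}

\begin{proof}[Proof of Proposition \ref{waves}]
In Steps 1 and 2, all constants are independent of the choice of the integers $1\le\kappa_j\le j$.

\emph{Step 1.} Let $\Psi=i\phi_n-S_n$. We define $W_n$ by requiring that $\Lc(e^\Psi W_n)=0$ and $W_n(t_n,\cdot)=1$. Since $\Lc$ is real, $\Lc U_n=0$. For any function $W$,
\[
e^{-\Psi}\Lc(e^\Psi W)=P_nW-\p_tW,
\]
where, with $\mathbf a=(a_1,\dots,a_d)$,
\[
P_n=\A+A\nabla_d\Psi\cdot\nabla_d-iA\xi_n\cdot\nabla_dS_n+\tfrac12A\nabla_dS_n\cdot\nabla_dS_n-\tfrac12\tr(A\nabla_d^2S_n)+\mathbf a\cdot\nabla_d\Psi .
\]
The term quadratic in $\xi_n$ has cancelled, by \eqref{S}. We have $|\xi_n|\le2n2^n$. Together with \eqref{Sbound}, this shows that the coefficients of $P_n$ are $O(n^42^n)$ in every norm $\|\cdot\|_l$.

Let $\varepsilon_n=n^42^{-n}$, and define $w_0=1$ and $w_{j+1}(t)=\int_{t_n}^tP_nw_j\,ds$. The interval $[t_n,T]$ has length $2\cdot4^{-n}$, so induction gives
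\begin{equation}\label{picard}
\sup_t\|w_j(t)\|_l\le C_{j,l}\,\varepsilon_n^j,\qquad\int_{t_n}^T\|P_nw_j\|_l\,dt\le C_{j,l}\,\varepsilon_n^{j+1}.
\end{equation}
The sum $W^J=w_0+\dots+w_J$ satisfies $P_nW^J-\p_tW^J=P_nw_J$.

\emph{Step 2.} Let $\bar S=S_n(t_n,\cdot)$ and $R=e^{\Psi+\bar S}(W_n-W^J)$. Then
\[
\big(e^{\bar S}\Lc e^{-\bar S}\big)R=-e^{\Psi+\bar S}P_nw_J,\qquad R(t_n,\cdot)=0 .
\]
The lower order coefficients of $e^{\bar S}\Lc e^{-\bar S}$ are real, and are $O(n^6)$ in every norm $\|\cdot\|_l$. As $n^64^{-n}$ is bounded, Lemma \ref{FK} applies with constants independent of $n$. By \eqref{S} we have $0\le S_n-\bar S\le4\mu\kappa_n^2$, and hence
\[
\|e^{\Psi+\bar S}\|_l\le C_lk_n^l,\qquad\|e^{-\Psi-\bar S}\|_l\le C_lk_n^le^{4\mu\kappa_n^2}.
\]
Combining these bounds with \eqref{picard}, we obtain
\begin{equation}\label{final}
\sup_t\|W_n(t)-1\|_l\le C_{J,l}\Big(\varepsilon_n+(n8^n)^{2l}e^{4\mu\kappa_n^2}\varepsilon_n^{J+1}\Big).
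\end{equation}

\emph{Step 3.} Given an integer $M\ge1$, take $l=M$ in \eqref{final}, and take $J$ large in terms of $M$. We find a threshold $n(M)$ such that
\[
n\ge n(M)\ \text{ and }\ \kappa_n^2\le Mn\qquad\Longrightarrow\qquad\sup_t\|W_n(t)-1\|_M\le2^{-n/2}.
\]
Choose non-decreasing integers $M_n\to\infty$, with $1\le M_n\le n$ and $M_{n+1}\le M_n+1$, that grow so slowly that $n\ge n(M_n)$ for all large $n$. Set $\kappa_n=\lfloor\sqrt{nM_n}\rfloor$. Then \eqref{kappa} holds, and $\sup_t\|W_n(t)-1\|_l\to0$ for every $l$. Finally, the coefficients of $P_n$ are moderate. The equation $\p_tW_n=P_nW_n$ therefore bounds the time derivatives and shows that $(W_n)$ is moderate.
\end{proof}

\section{Energy estimates}\label{appB}

Let $Y=\p_s+v\cdot\nabla_y$. We use one of the following pairs of complex Hilbert spaces:
\begin{itemize}
\item[(a)] $H=L^2(\R^{2d})$ and $V=\{w\in H:\ |x|w,\ \nabla_vw\in H\}$;
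\item[(b)] $H=H^m(\T^d;L^2(\R^d))$ and $V=\{w\in H:\ |v|w,\ \nabla_vw\in H\}$.
\end{itemize}
As usual, $V\subset H\subset V'$. For a compact time interval $I$, let
\[
\mathcal W=\{w\in L^2(I;V):\ Yw\in L^2(I;V')\}.
\]
Then $\mathcal W$ embeds continuously in $C(I;H)$, and
\begin{equation}\label{identity}
\frac d{ds}\|w\|_H^2=2\re\langle Yw,w\rangle,\qquad w\in\mathcal W .
\end{equation}
To see this, mollify in $y$, which commutes with $Y$. The mollified function $w_\varepsilon$ satisfies $v\cdot\nabla_yw_\varepsilon\in L^2(I;H)$, and hence $\p_sw_\varepsilon\in L^2(I;V')$. The classical energy identity applies to it, and the transport term contributes zero. The same identity for differences shows that $w_\varepsilon$ converges in $C(I;H)$, and \eqref{identity} follows.

The next lemma is the variational method of J.-L. Lions, used for kinetic equations by Degond \cite{De}, with a holomorphic parameter.

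\begin{lemma}\label{energy}
Let $I=[0,h]$ with $h\le1$. For $|\lambda|<1$, let $\mathbf A_\lambda(s):V\to V'$ be uniformly bounded operators, weakly measurable in $s$ and holomorphic in $\lambda$. Suppose that
\[
\re\langle\mathbf A_\lambda(s)w,w\rangle\ge c\|w\|_V^2-C\|w\|_H^2,\qquad c>0 .
\]
For $w_0\in H$ and $\Phi\in L^2(I;V')$, the problem $Yw+\mathbf A_\lambda w=\Phi$, $w(0)=w_0$, has a unique solution $w\in\mathcal W$, and
\[
\|w\|_{C(I;H)}+\|w\|_{L^2(I;V)}\le C'\big(\|w_0\|_H+\|\Phi\|_{L^2(I;V')}\big),
\]
where $C'$ depends only on $c$ and $C$. The solution operator is holomorphic in $\lambda$.
\end{lemma}

\begin{proof}
The estimate and uniqueness follow from \eqref{identity} and Gronwall's lemma. For existence, multiply the unknown by $e^{-Cs}$ to reduce to $C=0$. The weak formulation is then coercive on smooth compactly supported test functions that vanish at $s=h$, because the transport term is skew-symmetric. Lions' representation theorem gives a solution in $L^2(I;V)$, and the equation places it in $\mathcal W$.

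Thus $w\mapsto(Yw+\mathbf A_\lambda w,w(0))$ is an isomorphism from $\mathcal W$ onto $L^2(I;V')\times H$. It depends holomorphically on $\lambda$, and so does its inverse.
\end{proof}

\end{document}
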